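\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\title[The Weyl barrier in the weight aspect]{Signs of Rankin--Selberg Central Values and the Weyl Barrier in the Weight Aspect}
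\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a Hecke eigenform of weight $k$ for $\mathrm{SL}_2(\Z)$. The cubic moment gives the Weyl bound $L(1/2,g)\ll k^{1/3+\epsilon}$, and no smaller exponent is known. We reduce the problem of lowering it to a question of sign. If $L(1/2,f\otimes g)\ge 0$ for the level one cusp forms $f$ of spectral parameter at most $k^{3/8}$, then $L(1/2,g)\ll k^{1/3-1/228+\epsilon}$, and $L(1/2,f_0\otimes g)\ll k^{2/3-1/114+\epsilon}$ for each fixed $f_0$. In particular, a central value of Weyl size forces a Rankin--Selberg $L$-function to have a real zero in $(1/2,1)$. We do not prove the sign condition. The main ingredient is an unconditional estimate for the twisted first moment of $L(1/2,f\otimes g)$ in a very small family.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The cubic moment of $\mathrm{GL}(2)$ $L$-functions is the source of many bounds of Weyl strength, among them those of Conrey--Iwaniec \cite{CI00}, Ivi\'c \cite{Iv01} and Petrow--Young \cite{PY23}. Its success rests on a duality with the fourth moment of $\mathrm{GL}(1)$ $L$-functions, which goes back to Motohashi \cite{Mo97}. Kwan \cite{Kw} has derived an exact form of this duality from periods of Eisenstein series on $\mathrm{GL}(3)$.

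Let $g$ be a holomorphic Hecke cusp form of weight $k$ for $\mathrm{SL}_2(\Z)$, and let $f_0$ be a fixed cusp form. The Weyl bounds in the weight aspect are
\begin{equation}\label{weyl}
L(1/2,g)\ \ll_\epsilon\ k^{1/3+\epsilon},\qquad L(1/2,f_0\otimes g)\ \ll_{f_0,\epsilon}\ k^{2/3+\epsilon}.
\end{equation}
The first is due to Peng \cite{Pe01}; see also \cite{JM05, Fr20}. For the second, see Lau--Liu--Ye \cite{LLY06} and Blomer--Jana--Nelson \cite{BJN23}.

\subsection{The Weyl barrier}
For the Riemann zeta function, the Weyl exponent was passed long ago; we mention \cite{BI86, Bo17}. A proof of the Riemann hypothesis for Dirichlet $L$-functions has now been announced (see \cite{Ba26}). It does not cover the $L$-functions in \eqref{weyl}, and we make no use of it. For a fixed cusp form, Holowinsky--Munshi--Sharma--Streipel \cite{HMSS25} obtained the exponent $1/3-1/174$ in the $t$-aspect.

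In those sub-Weyl bounds the varying object is the explicit character $n^{it}$. When the cusp form itself varies, the Weyl exponent remains the limit of the available methods (cf. \cite{Ya26}). To our knowledge, neither exponent in \eqref{weyl} has been lowered. The cubic moment cannot do so directly, because the single weight $k$ already carries about $k$ forms.

\subsection{Our main results}
We do not remove the barrier unconditionally. We prove that the only possible obstruction is the occurrence of \emph{negative} central values in a small family of Rankin--Selberg $L$-functions.

Let $\cB$ be the set of normalized cuspidal Hecke eigenforms for $\mathrm{SL}_2(\Z)$, Maass or holomorphic. For $f\in\cB$, let $\lambda_f(n)$ be the Hecke eigenvalues and $t_f$ the spectral parameter, with $t_f=i(l-1)/2$ if $f$ is holomorphic of weight $l$. Put $\omega_f:=2/L(1,\sym^2f)>0$. The numbers $L(1/2,f\otimes g)$ are real. We measure their negative parts by
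\begin{equation}\label{defN}
\cN(g)\ :=\ \sup_{k^{1/3}\le X\le k^{3/8}}\ \Big(\frac1{X^2}\sum_{\substack{f\in\cB\\ |t_f|\le X}}\omega_f\,\min\{L(1/2,f\otimes g),\,0\}^2\Big)^{1/2}.
\end{equation}

\subsubsection{Beyond the Weyl exponent}
The following inequalities hold for every $g$.

\begin{thm}\label{main}
Fix $t\in\R$, $f_0\in\cB$ and $\epsilon>0$. For every Hecke cusp form $g$ of weight $k$ for $\mathrm{SL}_2(\Z)$,
\begin{align}
|L(1/2+it,g)|^2\ &\ll_{t,\epsilon}\ k^{2/3-1/114+\epsilon}\,\big(1+\cN(g)\big),\label{main1}\\
|L(1/2,f_0\otimes g)|\ &\ll_{f_0,\epsilon}\ k^{2/3-1/114+\epsilon}\,\big(1+\cN(g)\big).\label{main2}
\end{align}
\end{thm}

\begin{cor}\label{subweyl}
Suppose that $L(1/2,f\otimes g)\ge0$ for all $f\in\cB$ with $|t_f|\le k^{3/8}$. Then
\[
L(1/2,g)\ \ll_\epsilon\ k^{1/3-1/228+\epsilon},\qquad L(1/2,f_0\otimes g)\ \ll_{f_0,\epsilon}\ k^{2/3-1/114+\epsilon}.
\]
\end{cor}

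For $f\neq g$, the function $L(s,f\otimes g)$ is entire and is positive for real $s\ge1$. So the hypothesis holds if these functions have no zeros on the \emph{real} segment $(1/2,1)$. Nothing is assumed about complex zeros, or about the zeros of $L(s,g)$. Read in the other direction, Theorem \ref{main} is an unconditional dichotomy.

\begin{cor}\label{realzero}
Fix $\delta>0$ and let $k$ be sufficiently large. If $L(1/2,g)\ge k^{1/3-1/228+\delta}$, then there is $f\in\cB$ with $|t_f|\le k^{3/8}$ and $L(1/2,f\otimes g)\le-k^{\delta}$. For this $f$, the function $L(s,f\otimes g)$ has a real zero in $(1/2,1)$.
\end{cor}

\subsubsection{The twisted first moment}
Let $\tau_t(m):=\sum_{ab=m}(a/b)^{it}$, and let
\begin{equation}\label{defh}
h_Y(t)\ :=\ \big(1+(t/Y)^4\big)^{-1}.
\end{equation}
This weight is positive on both the real and the imaginary axis. Define
\begin{equation}\label{defM}
\begin{split}
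\fM_Y(s;m)\ :=\ &\sum_{f\in\cB}\omega_f\,h_Y(t_f)\,\lambda_f(m)\,L(s,f\otimes g)\\
&+\ \frac1\pi\int_\R h_Y(t)\,\tau_t(m)\,\frac{L(s+it,g)L(s-it,g)}{|\zeta(1+2it)|^2}\,dt.
\end{split}
\end{equation}

\begin{thm}\label{moment}
Let $k$ be sufficiently large and $k^{1/3}\le Y\le k^{2/5}$. There are numbers $H_0\asymp Y^2$ and $H_1\ll Y^2$, depending only on $k$ and $Y$, such that
\begin{equation}\label{asymp}
\fM_Y(1/2;m)\ =\ \frac{\lambda_g(m)}{\sqrt m}\Big(H_0\log\frac{k^2}{m}+H_1\Big)+\cE(m),
\end{equation}
where, for $1\le M\le Y$,
\begin{equation}\label{error}
\frac1M\sum_{m\le M}|\cE(m)|\ \ll_\epsilon\ k^\epsilon\Big(\frac kY\,M^{1/6}+\frac{k^{2/3}}{Y^{1/6}}\,M^{1/3}\Big).
\end{equation}
\end{thm}

A termwise estimate gives only $(k/Y)M^{1/2}$. The point of \eqref{error} is that the exponent of $M$ in the first term is smaller than $1/4$.

\subsection{Sketch and discussion of the argument}\label{sketch}
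We keep $g$ fixed and average over its partner $f$. The value $|L(1/2,g)|^2$ then appears in the continuous spectrum, as do the $L$-values bounded in \cite{CI00, Li11}.

The trace formulae and Voronoi summation turn $\fM_Y$ into a shifted convolution sum (Proposition \ref{exact}). Identities of this kind are well known; see Bykovski\u{\i} \cite{By96} and Goldfeld--Zhang \cite{GZ99}. Roughly speaking,
\[
\cE(m)\ \approx\ \frac Y{\sqrt N}\sum_{n\asymp N}\lambda_g(n)\,d(n-m)\,e^{\pm ik\sqrt{m/n}},\qquad N=\frac{Mk^2}{Y^4},\quad m\asymp M.
\]
We then amplify in the manner of Duke--Friedlander--Iwaniec \cite{DFI93}. Since the amplifier is attached to $f$, we need no lower bound for the coefficients of $g$.

Suppose that $M^\theta$ can be saved in $\cE(m)$ on average over $m$. If the other terms may be dropped by positivity, an amplifier of length $M^{1/2}$ bounds a single term by
\[
Y^2M^{-1/2}+(k/Y)M^{1/2-\theta}.
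\]
For the best $Y$ this is $k^{2/3}M^{(1-4\theta)/6}$. So we need $\theta>1/4$.

We regard $\sum_mb_m\cE(m)$ as a bilinear form in $\lambda_g(n)$ and $d(r)$, and use only the size of these two sequences. The matrix of the form is a band matrix of width $M$. Each row carries the \emph{same} short sequence $b_m$, modulated by a phase that changes rapidly from row to row. The sixth Schatten norm can therefore be estimated by van der Corput's method in the long variable, together with the decoupling theorem of Bourgain--Demeter \cite{BD15} in the short ones. This gives $\theta=1/3$ for small $M$. The fourth Schatten norm would give only $\theta=1/4$.

Two features of this step have precedents. The count of $6$-tuples is analogous to the first spacing problem of Bombieri--Iwaniec \cite{BI86}, to which Bourgain \cite{Bo17} applied decoupling. The trace of the cube of a Gram matrix also plays a central part in the work of Guth--Maynard \cite{GM24}.

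\subsection{Outline}
Sections \ref{notation} and \ref{prelim} fix the notation and state the results that we quote. Section \ref{transform} studies the integral transform, and Section \ref{trilinear} proves the band matrix estimate. The theorems are proved in Section \ref{proofs}. Section \ref{conclude} discusses the sign condition.

\section{Notations and conventions}\label{notation}

\subsection{The parameters}
We assume that $k$ is large and $k^{1/3}\le Y\le k^{2/5}$. We put
\[
\nu:=k-1,\qquad \mu:=2Ye^{i\pi/4}=\sqrt2\,Y(1+i).
\]
The number $\epsilon>0$ is small and may change from line to line.

\subsection{Analysis}
We write $e(x)=e^{2\pi ix}$ and $\sigma=\re s$. Also $d(n)$ is the divisor function, $\sigma_w(n)=\sum_{a\mid n}a^w$, and $S(m,n;c)$ is the Kloosterman sum. For a finite matrix $X$, the sum of the sixth powers of its singular values is $\|X\|_6^6=\tr(XX^*)^3$.

\subsection{$L$-functions}
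All $L$-functions are taken without gamma factors. For $\sigma>3/2$,
\begin{equation}\label{RS}
\begin{split}
L(s,f\otimes g)&=\zeta(2s)\sum_{n\ge1}\frac{\lambda_f(n)\lambda_g(n)}{n^s},\\
L(s+it,g)L(s-it,g)&=\zeta(2s)\sum_{n\ge1}\frac{\tau_t(n)\lambda_g(n)}{n^s}.
\end{split}
\end{equation}
We use Deligne's bound $|\lambda_g(n)|\le d(n)$ and the convexity bounds \cite[Chapter 5]{IK04} freely.

\section{Preliminaries}\label{prelim}

\subsection{The trace formula}
For the weight \eqref{defh}, the Kuznetsov and Petersson formulae combine into a formula with an explicit kernel. It is a version of the resolvent formula for Kloosterman sums; cf. \cite[Chapter 9]{Iw02}. Put
\begin{equation}\label{defH}
H(z)\ :=\ iY^2\Big(\frac{J_\mu(z)}{\cos(\pi\mu/2)}-\frac{J_{\bar\mu}(z)}{\cos(\pi\bar\mu/2)}\Big).
\end{equation}

\begin{lem}\label{trace}
There is $H_0\asymp Y^2$ such that, for all $m,n\ge1$,
\begin{multline*}
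\sum_{f\in\cB}\omega_fh_Y(t_f)\lambda_f(m)\lambda_f(n)+\frac1\pi\int_\R\frac{h_Y(t)\tau_t(m)\tau_t(n)}{|\zeta(1+2it)|^2}\,dt\\
=\ \delta_{m=n}H_0+\sum_{c\ge1}\frac{S(m,n;c)}c\,H\Big(\frac{4\pi\sqrt{mn}}c\Big).
\end{multline*}
\end{lem}

\begin{proof}
Take the Kuznetsov formula \cite[Theorem 2.2]{Mo97} with weight $h_Y$. For each even $l\ge2$, add the Petersson formula of weight $l$ multiplied by $\pi^{-2}(l-1)h_Y(i(l-1)/2)$. All sums converge absolutely by Weil's bound. We obtain the stated identity with
\[
H_0=\frac1{\pi^2}\int_\R h_Y(t)\,t\tanh(\pi t)\,dt+\frac1{\pi^2}\sum_l(l-1)h_Y\Big(\frac{i(l-1)}2\Big)\asymp Y^2
\]
and with the kernel
\begin{equation}\label{kernel}
\frac{2i}\pi\int_\R J_{2it}(z)\frac{h_Y(t)\,t}{\cosh\pi t}\,dt+\frac2\pi\sum_li^l(l-1)h_Y\Big(\frac{i(l-1)}2\Big)J_{l-1}(z).
\end{equation}
Move the line of integration to $\im t=-R$ for a large integer $R$. On that line the power series gives $J_{2it}(z)/\cosh\pi t\ll_z(z/2)^{2R}/(2R)!$, so the integral tends to $0$ as $R\to\infty$.

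The poles $t=-i(l-1)/2$ cancel the sum in \eqref{kernel}. The remaining poles are at $2it=\mu$ and $2it=\bar\mu$, where $t\,h_Y(t)$ has residues $iY^2/4$ and $-iY^2/4$. They contribute \eqref{defH}.
\end{proof}

\subsection{Automorphic preliminaries}

\begin{lem}[Voronoi summation]\label{voronoi}
For $(a,c)=1$ and $G\in C_c^\infty(0,\infty)$,
\[
\sum_n\lambda_g(n)e\Big(\frac{\bar an}c\Big)G(n)=\frac{2\pi i^k}c\sum_n\lambda_g(n)e\Big(-\frac{an}c\Big)\int_0^\infty G(x)J_\nu\Big(\frac{4\pi\sqrt{nx}}c\Big)dx.
\]
\end{lem}

\begin{proof}
See \cite[Theorem A.4]{KMV02}.
\end{proof}

\begin{lem}[Spectral large sieve]\label{sieve}
For $X,M\ge1$ and complex numbers $b_m$,
\[
\sum_{\substack{f\in\cB\\|t_f|\le X}}\omega_f\Big|\sum_{m\le M}b_m\lambda_f(m)\Big|^2\ll_\epsilon(X^2+M^{1+\epsilon})\sum_{m\le M}|b_m|^2.
\]
In particular, $\sum_{|t_f|\le X}\omega_f\ll X^2$.
\end{lem}

\begin{proof}
See \cite[Theorem 2]{DI82}.
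\end{proof}

\subsection{Exponential sums}

\begin{lem}\label{vdc}
Let $\Psi$ be a real $C^2$ function on an interval $I\subset[N,2N]$. Suppose that $|\Psi'|\asymp F/N$ and $|\Psi''|\asymp F/N^2$ on $I$. Then
\[
\sum_{n\in I}e^{i\Psi(n)}\ll F^{1/2}+N/F.
\]
\end{lem}

\begin{proof}
If $F/N$ is below a small constant, use the Kusmin--Landau inequality. Otherwise use the second derivative test. See \cite[Theorems 2.1 and 2.2]{GK91}.
\end{proof}

For $M\ge1/2$, let $\mathcal T$ be the set of integer tuples $\mathbf m=(m_1,m_2,m_3,m_1',m_2',m_3')\in(M,2M]^6$ with $\sum m_j=\sum m_j'$. Put
\[
D(\mathbf m):=M^{-1/2}\sum_{j=1}^3\Big(\sqrt{m_j}-\sqrt{m_j'}\Big).
\]

\begin{lem}\label{count}
For $\delta>0$, the number of $\mathbf m\in\mathcal T$ with $|D(\mathbf m)|\le\delta$ is $O_\epsilon(M^{3+\epsilon}(1+\delta M^2))$.
\end{lem}

\begin{proof}
We use the discrete restriction theorem of Bourgain--Demeter \cite[Theorem 2.2]{BD15}. It states that if $\Xi$ is an $\eta$-separated subset of a fixed compact $C^2$ plane curve with non-vanishing curvature, and $R\gg\eta^{-2}$, then
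\[
R^{-2}\int_{|y|\le R}\Big|\sum_{\xi\in\Xi}e(y\cdot\xi)\Big|^6dy\ll_\epsilon\eta^{-\epsilon}|\Xi|^3.
\]
Apply it to the points $(m/M,\sqrt{m/M})$ with $R\asymp M^2$. The sum has period $M$ in the first coordinate, so
\begin{equation}\label{dec}
\int_{|y|\le M^2}\int_0^1\Big|\sum_{M<m\le2M}e\big(m\theta+y\sqrt{m/M}\big)\Big|^6d\theta\,dy\ll M^{5+\epsilon}.
\end{equation}
By monotonicity we may assume that $\delta\ge M^{-2}$. Insert the weight $\max(0,1-2\delta|y|)$ in \eqref{dec} and expand. The Fourier transform of the weight is nonnegative, and it is $\gg1/\delta$ on $[-\delta,\delta]$. Hence the count is $O(\delta M^{5+\epsilon})$.
\end{proof}

\section{The integral transform}\label{transform}

For $\rho>0$, define
\[
\Phi_s(\rho):=\int_0^\infty z^{1-2s}H(z)J_\nu(\rho z)\,dz.
\]
This is a combination of two Weber--Schafheitlin integrals \cite[\S13.4]{Wa44}. If $\rho\ne1$, it converges as an improper integral and is holomorphic in $0<\sigma<2$. Its hypergeometric evaluation shows that, for fixed $k$ and $Y$ and locally uniformly in $s$,
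\begin{equation}\label{WS}
\Phi_s(\rho)\ll\rho^{2\sigma-2-\sqrt2Y}\qquad(\rho\ge2).
\end{equation}

For $\rho=1$, put $w=2s-1$. By \cite[\S13.41]{Wa44} and the reflection formula,
\begin{equation}\label{diag}
\int_0^\infty\frac{J_\mu(z)J_\nu(z)}{\cos(\pi\mu/2)}\,\frac{dz}{z^w}=\frac{\Gamma(w)}{2^w\pi}\,\frac{\cos(\pi(\nu-\mu-w)/2)}{\cos(\pi\mu/2)}\prod_\pm\frac{\Gamma((k\pm\mu-w)/2)}{\Gamma((k\pm\mu+w)/2)}
\end{equation}
for $0<\re w<3$, and likewise for $\bar\mu$. This continues $\Phi_s(1)$ meromorphically.

We need uniform information about $\Phi:=\Phi_{1/2}$.

\begin{prop}\label{Phi}
The following hold.
\begin{enumerate}
\item If $\rho\ge1/k$ and $\rho\neq1$, then $\Phi(\rho)\ll Y|\rho^2-1|^{-1/2}$.
\item There is a complex measure $\kappa$ on $\{1/2\le|x|\le2\}$, independent of $\rho$ and of total variation $O(Y)$, such that for $\rho\ge3$,
\[
\Phi(\rho)=\int\frac{e^{i\nu\arcsin(x/\rho)}}{\sqrt{\rho^2-x^2}}\,d\kappa(x)+O(e^{-Y}).
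\]
\item If $\rho\ge k^{1+\epsilon}Y^{-2}$, then $\Phi(\rho)\ll_\epsilon k^{-10}\rho^{-4}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\re p>0$, we have the Laplace transform \cite[\S13.2]{Wa44}
\[
\cL_\rho(p):=\int_0^\infty e^{-pz}J_\nu(\rho z)\,dz=\frac{e^{-\nu\arsinh(p/\rho)}}{\sqrt{p^2+\rho^2}}.
\]
It extends holomorphically to the disc $|p|<\rho$, and continuously to the imaginary axis away from $\pm i\rho$. For real $x$ and $\eta\ge0$,
\begin{equation}\label{Lbound}
|\cL_\rho(\eta-ix)|\le|\rho^2-x^2|^{-1/2}.
\end{equation}

Let $\cC$ be the rectangular path from $\infty-i\pi$ through $-i\pi$ and $0$ to $\infty$. On $\cC$, the function $\cosh v$ is real. Since $\re\mu>0$, Schl\"afli's integral \cite[\S6.2]{Wa44} can be written as
\[
J_\mu(z)=\frac{e^{-i\pi\mu/2}}{2\pi i}\int_\cC e^{iz\cosh v-\mu v}\,dv\qquad(z>0).
\]
Insert a factor $e^{-\eta z}$ in the definition of $\Phi$, interchange the integrals, and let $\eta\to0$. For $\rho\ne1$, the bound \eqref{Lbound} gives an integrable majorant. Hence
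\begin{equation}\label{contour}
\Phi(\rho)=-2Y^2\,\im\Big(c_\mu\int_\cC\cL_\rho(-i\cosh v)\,e^{-\mu v}\,dv\Big),\qquad c_\mu:=\frac{e^{-i\pi\mu/2}}{2\pi i\cos(\pi\mu/2)}\ll1.
\end{equation}
Throughout the quadrant $\re v\ge0$, $\im v\le0$, we have
\begin{equation}\label{decay}
|e^{-\mu v}|\le e^{-\sqrt2Y|v|}.
\end{equation}

(1) Put $\delta=|\rho^2-1|$ and use \eqref{Lbound}. The part of $\cC$ on which $|\rho^2-\cosh^2v|\ge\delta/2$ contributes $O(Y\delta^{-1/2})$ to \eqref{contour}.

Suppose that $\delta\le1/4$. On the remaining part, $|v|\gg\sqrt\delta$, and $|\rho^2-\cosh^2v|^{-1/2}$ has integral $O(1)$. So this part contributes $O(Y^2e^{-cY\sqrt\delta})=O(Y\delta^{-1/2})$, where $c>0$ is absolute.

Suppose that $\delta>1/4$. On the remaining part, $|v|\gg1$, and the same integral is $O(\delta^{-1/2}\log k)$. The logarithm is needed only for small $\rho$. Since $Y\ge k^{1/3}$, this part is again acceptable.

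(2) For $\rho\ge3$, we have
\begin{equation}\label{L1}
\int_\cC|\rho^2-\cosh^2v|^{-1/2}\,|dv|\ll1.
\end{equation}
So the part $|v|>1$ of \eqref{contour} is $O(e^{-Y})$. On the part $|v|\le1$, the number $x=\cosh v$ lies in $[1/2,2]$, and
\[
\cL_\rho(-ix)=e^{i\nu\arcsin(x/\rho)}(\rho^2-x^2)^{-1/2}.
\]
Complex conjugation replaces $x$ by $-x$. This defines $\kappa$, and \eqref{decay} bounds its total variation.

(3) Suppose first that $\rho\le k^2$. Replace the corner of $\cC$ at $0$ by the quarter circle of radius $v_0=k^{\epsilon/2}/Y$ in the quadrant above. On this arc,
\[
\nu\,|\im\arcsin(\cosh v/\rho)|\ll kv_0^2/\rho\le1,
\]
so $\cL_\rho\ll1$ there. By \eqref{decay} and \eqref{L1}, we get $\Phi(\rho)\ll Y^2\exp(-k^{\epsilon/2})$.

If $\rho>k^2$, move the vertical segment of $\cC$ to $\re v=\log(\rho/k)$. In the rectangle swept out, $|\cosh v|\le\rho/k$, so $\cL_\rho$ is holomorphic and bounded. This gives $\Phi(\rho)\ll Y^2\rho^{-Y/2}$. Both bounds suffice.
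\end{proof}

\section{The band matrix estimate}\label{trilinear}

\begin{prop}\label{band}
Let $M\ge1/2$, $N\ge100M$ and $1/2\le|x|\le2$. Put
\[
\varphi(m,n):=\nu\arcsin\big(x\sqrt{m/n}\big),\qquad A:=\nu\sqrt{M/N}.
\]
For any complex sequences $b_m,u_n,v_r$ bounded by $1$,
\begin{equation}\label{bandbound}
\begin{split}
&\sum_{M<m\le2M}\ \sum_{N<n\le2N}b_m\,u_n\,v_{n-m}\,e^{i\varphi(m,n)}\\
&\qquad\ll_\epsilon\ N^{5/6+\epsilon}M^{1/6}\Big(NM^3+M^6+\frac{NM^5}A+M^5A^{1/2}\Big)^{1/6}.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Extend $b$ by zero outside $(M,2M]$. Let $X$ be the matrix
\[
X(n,r):=b_{n-r}\,e^{i\varphi(n-r,n)}\qquad(N<n\le2N).
\]

\emph{Step 1: Reduction to the Schatten norm.} Cover $(N,2N]$ by $O(N/M)$ intervals $I_j=(N+jM,N+(j+1)M]$. If $n\in I_j$ and $X(n,r)\ne0$, then $r$ lies in $I_j'=(N+(j-2)M,N+jM)$. The intervals $I_j'$ with $j$ of fixed parity are disjoint.

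The restrictions of $u$ to $I_j$ and of $v$ to $I_j'$ have $\ell^2$-norm $O(M^{1/2})$. For any two orthonormal systems $(e_j)$ and $(e_j')$, one has $\sum_j|\langle Xe_j',e_j\rangle|^6\le\|X\|_6^6$. Apply this to each parity class and use H\"older's inequality. The left side of \eqref{bandbound} is then
\begin{equation}\label{step1}
\ll M\,(N/M)^{5/6}\,\|X\|_6.
\end{equation}

\emph{Step 2: Expansion of the trace.} With indices taken modulo $3$,
\[
\|X\|_6^6=\sum_{n_1,n_2,n_3}\ \sum_{r_1,r_2,r_3}\ \prod_{j=1}^3X(n_j,r_j)\overline{X(n_{j+1},r_j)}.
\]
Put $m_j=n_j-r_j$ and $m_j'=n_{j+1}-r_j$, so that $\mathbf m\in\mathcal T$. Given $\mathbf m$, all variables are determined by $n=n_1$. Indeed $n_j=n+a_j$, where $a_j$ depends only on $\mathbf m$ and $|a_j|\le2M$. The variable $n$ runs over an interval $I(\mathbf m)\subset(N,2N]$. The coefficients $b$ do not depend on $n$, and so
\[
\|X\|_6^6\le\sum_{\mathbf m\in\mathcal T}\Big|\sum_{n\in I(\mathbf m)}e^{i\Psi_{\mathbf m}(n)}\Big|,\qquad
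\Psi_{\mathbf m}(n):=\sum_{j=1}^3\big(\varphi(m_j,n+a_j)-\varphi(m_j',n+a_{j+1})\big).
\]

\emph{Step 3: The long variable.} Expand $\arcsin$ in its power series. For $q=1,2$, this gives
\[
\Psi_{\mathbf m}^{(q)}(n)=\nu x\sqrt M\,D(\mathbf m)\,\frac{d^q}{dn^q}n^{-1/2}+O\Big(\frac A{N^q}\cdot\frac MN\Big).
\]
Put $\delta_0:=CM/N+1/A$, with $C$ a large absolute constant. If $|D(\mathbf m)|>\delta_0$, then $|\Psi_{\mathbf m}^{(q)}|\asymp A|D(\mathbf m)|N^{-q}$. Since $D(\mathbf m)\ll1$, Lemma \ref{vdc} bounds the sum over $n$ by
\[
O\big(A^{1/2}+N/(A|D(\mathbf m)|)\big).
\]

\emph{Step 4: The short variables.} By Lemma \ref{count}, the tuples with $|D|\le\delta_0$ contribute
\[
\ll NM^{3+\epsilon}(1+\delta_0M^2)\ll M^\epsilon\big(NM^3+M^6+NM^5/A\big).
\]
The others fall into $O(\log N)$ ranges $\delta<|D|\le2\delta$ with $1/A\le\delta\ll1$. Each range contributes
\[
\ll M^{3+\epsilon}(1+\delta M^2)\Big(A^{1/2}+\frac N{A\delta}\Big)\ll M^\epsilon\big(M^5A^{1/2}+NM^3+NM^5/A\big).
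\]
Inserting these bounds in \eqref{step1} proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{moment} and \ref{main}}\label{proofs}

\subsection{An exact formula}

\begin{prop}\label{exact}
As an identity of meromorphic functions on $1/4<\sigma<2$,
\begin{equation}\label{exacteq}
\begin{split}
\fM_Y(s;m)\ =\ &H_0\,\zeta(2s)\frac{\lambda_g(m)}{m^s}+\frac{i^k(4\pi\sqrt m)^{2s-1}}{\sqrt m}\Big(\zeta(2s-1)\lambda_g(m)\Phi_s(1)\\
&\hspace{70pt}+\sum_{\substack{n\ge1\\n\ne m}}\lambda_g(n)\,\sigma_{1-2s}(|n-m|)\,\Phi_s\big(\sqrt{n/m}\big)\Big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
In this proof, implied constants may depend on $g$, $Y$ and $m$. Suppose first that $3/2<\sigma<2$. Insert \eqref{RS} in \eqref{defM} and apply Lemma \ref{trace}. The diagonal gives the first term of \eqref{exacteq}. The rest is the absolutely convergent sum
\[
\zeta(2s)\sum_{c\ge1}\frac1c\sum_{n\ge1}\frac{\lambda_g(n)}{n^s}S(m,n;c)\,H\Big(\frac{4\pi\sqrt{mn}}c\Big).
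\]

For each $c$, open the Kloosterman sum and apply Lemma \ref{voronoi}. To justify this, first cut off smoothly to $1/Z\ll z\ll Z$ in the variable $z=4\pi\sqrt{mx}/c$. The function $z^{1-2s}H(z)$ and its first four derivatives are $O(\min(z^5,z^{-5/2}))$. Four integrations by parts therefore bound the dual integrals by $O(n^{-2})$, uniformly in $Z$, and we may let $Z\to\infty$. The sum becomes
\[
\frac{i^k(4\pi\sqrt m)^{2s-1}}{\sqrt m}\sum_{n\ge1}\lambda_g(n)\,\Phi_s\big(\sqrt{n/m}\big)\ \zeta(2s)\sum_{c\ge1}\frac{S(m-n,0;c)}{c^{2s}}.
\]
By Ramanujan's formula, $\zeta(2s)$ times the sum over $c$ equals $\sigma_{1-2s}(|m-n|)$ if $n\ne m$, and $\zeta(2s-1)$ if $n=m$. This proves \eqref{exacteq} for $3/2<\sigma<2$.

The right side continues to $1/4<\sigma<2$ by \eqref{WS} and \eqref{diag}. On compact subsets of this strip, the convexity bound gives $L(s,f\otimes g)\ll|t_f|^{3/2}$ for $f\ne g$, and similarly for the continuous spectrum. By Lemma \ref{sieve}, the expression \eqref{defM} therefore converges locally uniformly there. Its only possible pole is at $s=1$, from the term $f=g$.
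\end{proof}

\begin{rem}
The pole at $s=1$ checks the normalizations. On the left, the residue is $2h_Y(t_g)\lambda_g(m)$. By \eqref{diag}, we have $\Phi_1(1)=i^kh_Y(t_g)/\pi$, which gives the same residue on the right.
\end{rem}

\subsection{The main term}
Put $w=2s-1$. At $w=0$, each quotient of gamma functions in \eqref{diag} equals $1$ and has derivative $-\log k+O(1)$. The quotient of cosines and its derivative are $O(1)$. Hence
\[
i^k(4\pi)^w\zeta(w)\Phi_s(1)=\frac Rw-2R\log k+R'+O_{k,Y}(|w|),
\]
where $R,R'\ll Y^2$ depend only on $k$ and $Y$.

The left side of \eqref{exacteq} and the sum over $n\ne m$ are regular at $w=0$. Taking $m=1$, we conclude that $R=-H_0$. Comparing constant terms now gives \eqref{asymp}, with $H_1=\gamma H_0+R'$ ($\gamma$ being Euler's constant) and
\begin{equation}\label{defE}
\cE(m)=\frac{i^k}{\sqrt m}\sum_{\substack{n\ge1\\n\ne m}}\lambda_g(n)\,d(|n-m|)\,\Phi\big(\sqrt{n/m}\big).
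\end{equation}

\subsection{The off-diagonal and completion of Theorem \ref{moment}}
By a dyadic decomposition and a choice of signs, it suffices to prove that
\begin{equation}\label{goal}
\sum_{M<m\le2M}b_m\cE(m)\ll k^\epsilon\big(kY^{-1}M^{7/6}+k^{2/3}Y^{-1/6}M^{4/3}\big)
\end{equation}
whenever $1/2\le M\le Y$ and $|b_m|\le1$.

By Proposition \ref{Phi}(1), the terms of \eqref{defE} with $n\le100M$ contribute
\[
\ll k^\epsilon Y\sum_{m\le2M}\ \sum_{\substack{n\le100M\\n\ne m}}|n-m|^{-1/2}\ll k^\epsilon YM^{3/2}.
\]
This is acceptable, because $Y^2M^{1/3}\le Y^{7/3}\le k$.

Split the other terms into ranges $N<n\le2N$ with $N=2^j\cdot100M$. By Proposition \ref{Phi}(3), the ranges with $N>k^{2+\epsilon}MY^{-4}$ contribute $O(1)$ in total. In each remaining range, insert Proposition \ref{Phi}(2). Its error term is negligible. The amplitude is
\[
\frac{1}{\sqrt m\,\sqrt{n/m-x^2}}=\frac1{\sqrt n}\sum_{j\ge0}\binom{2j}j\Big(\frac{x^2m}{4n}\Big)^j.
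\]
Since $x^2m/n\le2/25$, this series separates $m$ from $n$ at a bounded cost. Also $\lambda_g(n)$ and $d(n-m)$ are $O(k^\epsilon)$. By Proposition \ref{band}, the range contributes
\[
\ll k^\epsilon Y\big(N^{1/2}M^{2/3}+N^{1/3}M^{7/6}+N^{1/2}MA^{-1/6}+N^{1/3}MA^{1/12}\big),\qquad A\asymp k\sqrt{M/N}.
\]

Each of the four terms increases with $N$. Up to a factor $k^\epsilon$, we may therefore take $N=k^2MY^{-4}$ and $A=Y^2$. This gives
\[
k^\epsilon\big(kY^{-1}M^{7/6}+k^{2/3}Y^{-1/3}M^{3/2}+kY^{-4/3}M^{3/2}+k^{2/3}Y^{-1/6}M^{4/3}\big).
\]
As $M\le Y$, the second term is at most the fourth, and the third is at most the first. This proves \eqref{goal} and Theorem \ref{moment}. \qed

\subsection{Amplification}
From now on,
\[
Y:=k^{7/19},\qquad P:=k^{3/38},\qquad h(t):=\prod_{j=1}^{1000}h_{jY}(t).
\]
On the real and imaginary axes, $h$ is positive and $h(t)\asymp(1+|t|/Y)^{-4000}$. By partial fractions in $(t/Y)^4$, the function $h$ is a linear combination of the $h_{jY}$ with absolute constant coefficients. Theorem \ref{moment} applies to each $h_{jY}$.

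Let $a_\ell$, for $\ell\le P$, be real numbers with $|a_\ell|\le2$. Put
\[
\mathcal A(f):=\sum_{\ell\le P}a_\ell\lambda_f(\ell),\qquad \mathcal A(t):=\sum_{\ell\le P}a_\ell\tau_t(\ell).
\]
Both are real. The Hecke relations give
\[
\mathcal A(f)^2=\sum_{m\le P^2}b_m\lambda_f(m),\qquad b_m=\sum_{\ell_1\ell_2=m}\ \sum_{r\le P/\max(\ell_1,\ell_2)}a_{r\ell_1}a_{r\ell_2}\ll\frac{P\,d(m)}{\sqrt m},
\]
and the same expansion holds for $\mathcal A(t)^2$. Applying Theorem \ref{moment} in dyadic ranges of $m$, we obtain
\begin{equation}\label{amp}
\begin{split}
&\sum_{f\in\cB}\omega_fh(t_f)\mathcal A(f)^2L(1/2,f\otimes g)+\frac1\pi\int_\R h(t)\mathcal A(t)^2\,\frac{|L(1/2+it,g)|^2}{|\zeta(1+2it)|^2}\,dt\\
&\qquad\ll k^\epsilon P^2\Big(\frac{Y^2}P+\frac{kP^{1/3}}Y+\frac{k^{2/3}P^{2/3}}{Y^{1/6}}\Big)\ll P^2k^{25/38+\epsilon}.
\end{split}
\end{equation}
Each of the three terms in the bracket equals $k^{25/38}$, and $25/38=2/3-1/114$.

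Write $L(1/2,f\otimes g)=L_f^+-L_f^-$ for the decomposition into positive and negative parts. Since $k^{3/8}/Y=k^{1/152}$, the forms with $|t_f|>k^{3/8}$ are negligible, by the convexity bound and the decay of $h$. So \eqref{defN} and Lemma \ref{sieve} give
\[
\sum_f\omega_fh(t_f)(L_f^-)^2\ll1+Y^2\cN(g)^2,\qquad\sum_f\omega_fh(t_f)\mathcal A(f)^4\ll k^\epsilon Y^2P^2.
\]
By the Cauchy--Schwarz inequality, the negative terms in \eqref{amp} contribute $O(k^\epsilon Y^2P(1+\cN(g)))$. Put
\[
\mathcal X:=k^{25/38}(1+\cN(g)).
\]
We have proved that
\begin{equation}\label{positive}
\sum_{f\in\cB}\omega_fh(t_f)\mathcal A(f)^2L_f^++\frac1\pi\int_\R h(t)\mathcal A(t)^2\,\frac{|L(1/2+it,g)|^2}{|\zeta(1+2it)|^2}\,dt\ll k^\epsilon P^2\mathcal X.
\end{equation}
Every term on the left is now nonnegative.

\subsection{Completion of Theorem \ref{main}}

\subsubsection*{A cusp form}
Take $a_\ell=\sgn\lambda_{f_0}(\ell)$. Rankin--Selberg theory for $f_0$ and for its Gelbart--Jacquet lift \cite{GJ78} gives
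\[
\sum_{\ell\le P}\lambda_{f_0}(\ell)^2\gg_{f_0}P,\qquad\sum_{\ell\le P}\lambda_{f_0}(\ell)^4\ll_{f_0,\epsilon}P^{1+\epsilon}.
\]
By H\"older's inequality, $\mathcal A(f_0)\gg P^{1-\epsilon}$. Hence \eqref{positive} gives $L_{f_0}^+\ll k^\epsilon\mathcal X$. Also $L_{f_0}^-\ll_{f_0}k^{1/3}\cN(g)$ by \eqref{defN}. This proves \eqref{main2}.

\subsubsection*{The continuous spectrum}
Let $|t_0|\le\log k$. Take $a_p=\tau_{t_0}(p)=2\cos(t_0\log p)$ for primes $P/2<p\le P$, and $a_\ell=0$ otherwise. By the prime number theorem,
\[
\mathcal A(t_0)=4\int_{P/2}^P\frac{\cos^2(t_0\log x)}{\log x}\,dx+O\Big(\frac P{(\log k)^{10}}\Big)\gg\frac P{(\log k)^3}.
\]
Here we used that $\int_{P/2}^P\cos^2(t_0\log x)\,dx$ is $\gg P$ if $|t_0|\le1/\log P$, and is $\gg P\min(1,t_0^2)$ in general.

Since $\mathcal A'(t)\ll P$, the same lower bound holds for $\mathcal A(t)$ when $|t-t_0|\le(\log k)^{-4}$. Cover $|t|\le\log k$ by such intervals and apply \eqref{positive} to each. In this range $t\,\zeta(1+2it)\ll k^\epsilon$, so
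\begin{equation}\label{L2}
\int_{|t|\le\log k}|t\,L(1/2+it,g)|^2\,dt\ll k^\epsilon\mathcal X.
\end{equation}

It remains to pass to a single point. Let
\[
F(z):=z\,e^{z^2}L(1/2+z,g),\qquad Q(x):=\int_\R|F(x+iy)|^2\,dy.
\]
The function $F$ is entire and decays rapidly in vertical strips, so $\log Q$ is convex. By \eqref{L2} and the convexity bound, $Q(0)\ll k^\epsilon\mathcal X$. By the functional equation, $Q(\pm1)\ll k^4$. Thus $Q(x)\ll k^\epsilon\mathcal X$ for $|x|\le2/\log k$.

The mean value inequality on discs of radius $1/\log k$ now gives $|F(z)|^2\ll k^\epsilon\mathcal X$ for $|\re z|\le1/\log k$. This proves \eqref{main1} for $|t|\ge1/\log k$. For smaller $t$, apply the maximum principle to $L(1/2+z,g)$ on $|z|\le1/\log k$. \qed

\subsection{Proof of the corollaries}
Corollary \ref{subweyl} is the case $\cN(g)=0$.

Under the hypothesis of Corollary \ref{realzero}, the bound \eqref{main1} forces $\cN(g)\gg k^{3\delta/2}$. Lemma \ref{sieve} gives
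\[
\cN(g)\ll\max_{|t_f|\le k^{3/8}}L_f^-.
\]
So some $f$ in this range has $L_f^-\ge k^\delta$. This $f$ differs from $g$. Hence $L(s,f\otimes g)$ is entire and positive at $s=1$, and it must vanish in $(1/2,1)$. \qed

\section{Concluding remarks}\label{conclude}

\subsection{The sign condition}
The Riemann hypothesis for $L(s,f\otimes g)$ implies $\cN(g)=0$. The known nonnegativity theorems, such as Lapid's \cite{La03}, concern $L$-functions of symplectic type. The product $f\otimes g$ is of orthogonal type, so they do not apply.

Full nonnegativity is more than we need. By Theorem \ref{main}, any bound $\cN(g)\ll k^{1/114-\delta}$ would lower both exponents in \eqref{weyl}. We have not been able to prove such a bound.

\subsection{Comments}
After Voronoi summation, the only property of $g$ used in the estimate of $\cE(m)$ is $|\lambda_g(n)|\le d(n)$. All the cancellation comes from the phase in Proposition \ref{Phi}(2), which depends on $g$ only through its weight. This is why a method of van der Corput type can act on a varying cusp form.

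\end{document}
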